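\documentclass[aps,pre,onecolumn,amssymb,amsmath,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\du}{\dot{u}}
\newcommand{\dw}{\dot{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Avalanches with Relaxation at Arbitrary Time Scales:\\ Exact Exponents, Critical Velocity, and Aftershock Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the statistics of small velocities and small sub-avalanches in the Alessandro-Beatrice-Bertotti-Montorsi (ABBM) model with retardation, for any strength and time scale of the memory. Expansions for slow and fast relaxation had indicated that retardation changes the exponents and lowers the critical driving velocity. We prove that it does neither. Instead, one slowly varying factor multiplies the ABBM power laws for velocities, durations and sizes, whose amplitudes we obtain exactly. For exponential relaxation and a small velocity $\du$, this factor is $\exp[-c\sqrt{\ln(1/\du)}\,]$ times a power of $\ln(1/\du)$; both $c$ and the power are explicit. For general smooth convex kernels, its logarithm is given to leading order by a single integral. This closes the gap in recent bounds for the stationary Volterra square-root process. The earlier exponents reappear as limits of two crossover functions. Finally, we count the aftershocks following a kick. We find a logarithmic correction to the Gutenberg-Richter law and, for power-law memory, an Omori law with an explicit short-time cutoff.
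\end{abstract}

\maketitle

\section{Introduction and model}

\subsection{Barkhausen noise and aftershocks}

A domain wall in a soft magnet advances in bursts. The ABBM model \cite{ABBM} describes it as a particle pulled through a Brownian force landscape. A characteristic prediction is that exponents depend on the driving velocity $v$ \cite{Colaiori}. In natural units, small velocities, durations and sizes are distributed as $\du^{-1+v}$, $T^{-2+v}$ and $S^{-(3-v)/2}$. For $v\ge1$ the wall never stops.

Eddy currents give the wall a memory, which accounts for the asymmetry of Barkhausen pulses \cite{Zapperi}. Dobrinevski, Le Doussal and Wiese (DLW) \cite{DLW} reduced the model with memory to a deterministic instanton equation, and showed that avalanches break up into aftershocks; see also \cite{Thesis}. Related mechanisms have been discussed for viscoelastic interfaces \cite{Jagla} and for fracture \cite{VuWeiss}. Here we ask what becomes of the ABBM laws when no small parameter is available.

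\subsection{The ABBM model with retardation}

The equation of motion is
\be
\eta\du(t)+a\int_{-\infty}^t\rmd s\,f(t-s)\du(s)=F\big(u(t)\big)+m^2[w(t)-u(t)],
\ee
with $\overline{[F(u)-F(u')]^2}=2\sigma|u-u'|$ and $a>0$. The kernel $f$ decreases from $f(0)=1$ to $f(\infty)=0$. We measure times in units of $\eta/m^2$ and sizes in units of $\sigma/m^4$, which sets $\eta=m=\sigma=1$. Define
\be
b:=1+a,\qquad g(t):=-af'(t)\ge0,\qquad \int_0^\infty g(t)\,\rmd t=a .
\ee
For $\dw\ge0$ the velocity is non-negative and obeys the It\^o equation \cite{DLW}
\be\label{eq:sde}
\rmd\du_t=(\dw_t+Y_t-b\du_t)\,\rmd t+\sqrt{2\du_t}\,\rmd B_t,\qquad
Y_t:=\int_0^\infty g(s)\du_{t-s}\,\rmd s .
\ee
Here $B$ is a standard Brownian motion, and $Y$ is the additional driving supplied by relaxation. We take Eq.~\eqref{eq:sde} and its generating functional, Eq.~\eqref{eq:gen} below, as our starting point.

The kernel is \emph{convex} if $g$ is non-increasing. We call it \emph{regular} if in addition $g$ is continuously differentiable on $[0,\infty)$, so that $g_0:=g(0)$ is finite. Both $f=e^{-t/\tau}$ and $f=(1+t/\tau)^{-\theta}$ are regular.

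For $f=e^{-t/\tau}$, DLW obtained $P(\du)\sim\du^{-1+v/v_c}$ with
\be\label{eq:DLW}
v_c\approx\frac1{1+a}\quad(\tau\gg1),\qquad v_c\approx\frac1{1+a\tau}\quad(\tau\ll1),
\ee
and identified $v_c$ with the threshold for continuous motion. They conjectured sub-avalanche laws $T^{-2+v(1+c_T)}$ and $S^{-3/2+v(1+c_S)/2}$, with $c_T,c_S$ depending on $a$ and $\tau$. They left open the detailed statistics of aftershocks and the case of power-law kernels.

For completely monotone $f$, Eq.~\eqref{eq:sde} is a Volterra square-root process. The process and its stationary state are constructed in \cite{AJLP,FJ}. Translated to our notation, $v\ge1$ is known to exclude zeros of the velocity \cite{BP,FGW,BJ}, and zeros are possible from suitably prepared initial states \cite{BP}. The closest result for the stationary state is due to Friesen, Gerhold and Wiedermann (Theorem 1.10(a) of \cite{FGW}): $\overline{\du^{-q}}$ is finite for $q<v$ and infinite for $q\ge(1+a)v$. Both exponents implied by \eqref{eq:DLW} are compatible with these bounds.

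Tanaka \cite{Tanaka} studies small values of the process at finite time, along sequences of kernels that become singular. Two ideas used below also appear there: the initial layer of the instanton acts as a source at later times, and $Y$ can be frozen over short intervals. Our main results concern a fixed kernel, and involve the instanton at all times.

\subsection{Protocols}

A sub-avalanche is a maximal time interval on which $\du>0$. Its size is the distance covered. We use two protocols.

(i) Stationary driving, $\dw=v>0$. Then $N_{\rm dur}(T)$ and $N_{\rm size}(S)$ denote the mean numbers per unit time of sub-avalanches longer than $T$ and larger than $S$, respectively.

(ii) A kick $\dw=w_0\delta(t)$ applied to the system at rest. Then $N(S,t_0)$ denotes the mean number of sub-avalanches larger than $S$ that occur after time $t_0$.

Throughout, $\simeq$ means that the ratio of the two sides tends to one. Integrals without limits run over $0<t<\infty$.

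\subsection{Organization of this article}

Section \ref{sec:summary} states the results. Section \ref{sec:inst} derives general properties of the instanton and the velocity distribution. Section \ref{sec:W} computes the slowly varying factor, and section \ref{sec:cross} the crossovers to Eq.~\eqref{eq:DLW}. Section \ref{sec:sub} treats sub-avalanches, the critical velocity and aftershocks. Three estimates are deferred to the appendices.

\section{Physics of the model and summary of the results}\label{sec:summary}

The following picture is only a guide; the derivations do not rely on it. Over a short time the particle follows an ABBM model driven at velocity $v+Y$. A small velocity then carries a weight $\du^{v+Y-1}$. Inserting the mean $\overline Y=av$ gives the first formula in \eqref{eq:DLW}. However, $Y$ fluctuates, and the factor $\du^{Y}$ favors histories in which the particle has been slow for a long time. As $\du\to0$ these rare histories dominate, and $Y$ drops out of the exponent.

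\subsection{Stationary motion}

Define a function $W$ through the stationary average
\be\label{eq:defW}
\overline{e^{-\lambda\du}}=e^{-v[L+W(L)]},\qquad L:=\ln(1+\lambda/b),
\ee
and set
\be
\cA(\ell):=b^v e^{-vW(\ell)} .
\ee
We show that $W$ is independent of $v$ and concave, and that $W'$ decreases from $a$ to $0$. Thus $\cA(\ln1/x)$ varies more slowly than any power of $x$. Our main results are the following.
\begin{enumerate}
\item For every kernel and every $v>0$, as $\du\to0$,
\be\label{eq:P}
P(\du)\simeq\frac{\du^{v-1}}{\Gamma(v)}\,\cA\Big(\ln\frac1\du\Big).
\ee
In particular, $\overline{\du^{-q}}$ is infinite for all $q>v$.
\item For every convex kernel, the velocity almost surely keeps returning to zero if $v<1$, and never vanishes if $v\ge1$. In dimensionful units,
\be\label{eq:vc}
v_c=\frac{\sigma}{\eta m^2},
\ee
independently of $a$ and $f$.
\item For every convex kernel and $0<v<1$, as $T\to0$ and $S\to0$,
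\begin{align}
N_{\rm dur}(T)&\simeq\frac{\sin\pi v}{\pi}\,T^{v-1}\,\cA\Big(\ln\frac1T\Big),\label{eq:NT}\\
N_{\rm size}(S)&\simeq\frac{2^v}{\Gamma(v)\Gamma(\frac{1-v}2)}\,S^{(v-1)/2}\,\cA\Big(\frac12\ln\frac1S\Big).\label{eq:NS}
\end{align}
The conjectured shifts therefore vanish, $c_T=c_S=0$.
\end{enumerate}

\subsection{The slowly varying factor}

For every regular kernel, as $L\to\infty$,
\be\label{eq:J}
W(L)\simeq J(L):=\int\varphi\big(Lg(t)\big)\,\rmd t,\qquad \varphi(x):=\frac{\sqrt{1+4x}-1}2 .
\ee
If $\sqrt g$ is integrable, this gives $W\simeq\sqrt L\int\sqrt g$. If $g\simeq At^{-1-\theta}$ at large $t$, with $0<\theta<1$, it gives
\be\label{eq:Jpow}
W\simeq B(1-\nu,2\nu-1)\,(AL)^\nu,\qquad \nu:=\frac1{1+\theta},
\ee
where $B$ is the Beta function.

For $f=e^{-t/\tau}$ we obtain $W$ up to $o(1)$. For all $a,\tau>0$,
\be\label{eq:Aexp}
\cA(\ell)\simeq e^{-vC}\Big(\frac{a\ell}\tau\Big)^{-v\kappa}e^{-2v\sqrt{a\tau\ell}},\qquad
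\kappa:=\frac{(a-1)\tau}2-\frac14 .
\ee
The constant $C(a,\tau)$ is the limit \eqref{eq:C}. On the line $a=1-1/(2\tau)$ it equals $-2a\tau-\ln2$.

\subsection{Response to a kick: Aftershocks}

For $f=e^{-t/\tau}$ and any $a,\tau,w_0>0$, as $S\to0$,
\be\label{eq:GR}
N(S,0)\simeq\frac{2\tau}{\sqrt{\pi S}\,\ln(1/S)} .
\ee
The amplitude depends only on the relaxation time. The kick strength and the coupling $a$ drop out.

For a regular kernel with $g\simeq At^{-1-\theta}$ and $0<\theta<1$, set $t_*:=[\frac A2\ln(1/S)]^{\nu}$. As $S\to0$ at fixed $t_0/t_*\ge0$,
\be\label{eq:Omori}
N(S,t_0)\simeq\frac{w_0A}{\sqrt{\pi S}}\int_{t_0}^\infty\frac{\rmd t}{t^{1+\theta}}\,
\frac{\exp\big[-w_0\varphi\big((t_*/t)^{1+\theta}\big)\big]}{\sqrt{1+4(t_*/t)^{1+\theta}}} .
\ee
For $t\gg t_*$ the integrand is an Omori law with exponent $1+\theta$, as in subcritical epidemic models of seismicity \cite{HS}. For $t\ll t_*$ small events are suppressed, since the particle rarely stops.

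\section{The instanton and the velocity distribution}\label{sec:inst}

\subsection{General properties}

In terms of $y(t)=-\tilde u(-t)$, where $\tilde u$ is the response field of \cite{DLW}, the generating functional for a source $j\ge0$ reads
\be\label{eq:gen}
\overline{e^{-\int j(t)\du_{-t}\rmd t}}=e^{-\int\dw_{-t}\,y(t)\,\rmd t},\qquad
\cL y+y^2=j,\qquad \cL y:=y'+by-g*y .
\ee
Here $y=0$ for $t<0$, and $(g*y)(t)=\int_0^tg(t-s)y(s)\,\rmd s$.

Since $g\ge0$, a comparison principle holds: if $\cL\Delta+c(t)\Delta\ge0$ and $\Delta(0)\ge0$, then $\Delta\ge0$. To see this, use an integrating factor and iterate the resulting positive integral operator. Consequently $y$ is non-negative and increases with the source. It is also subadditive in the source, because $(y_1+y_2)^2\ge y_1^2+y_2^2$. The Green function $R$ of $\cL$ is non-negative, with $\int R=1/(b-a)=1$. For integrable $\Delta$ vanishing at infinity,
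\be\label{eq:intL}
\int\cL\Delta=\int\Delta-\Delta(0).
\ee

Unless stated otherwise we take $j=\lambda\delta(t)$, that is, $y(0)=\lambda$. Then $y\le\lambda R$ is integrable, and $y\to0$. We write $Z(\lambda):=\int y$, so that $Z=L+W$.

Without the convolution, the solution would be
\be\label{eq:y0}
y_0(t)=\frac{b\lambda}{(b+\lambda)e^{bt}-\lambda}\le\frac b{e^{bt}-1}\le\frac1t,\qquad
\int_t^\infty y_0=\ln\Big[1+\frac{y_0(t)}b\Big].
\ee
In particular $\int y_0=L$. The remainder $z:=y-y_0\ge0$ satisfies
\be\label{eq:z}
\cL z+2y_0z+z^2=g*y_0,\qquad z(0)=0,\qquad W=\int z .
\ee

\subsection{The running exponent}

It\^o's formula gives
\be\label{eq:ito}
\partial_t\overline{e^{-\lambda\du}}=\lambda\,\overline{[(\lambda+b)\du-\dw-Y]\,e^{-\lambda\du}} .
\ee
In the stationary state the left side vanishes. Since $(\lambda+b)\partial_\lambda=\partial_L$, we find
\be\label{eq:Wprime}
vW'(L)=\overline{Ye^{-\lambda\du}}\Big/\,\overline{e^{-\lambda\du}} .
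\ee
The right side can also be computed by adding an infinitesimal source proportional to $g$ in \eqref{eq:gen}. This gives $W'=\int\zeta$, where $\cL\zeta+2y\zeta=g$ and $\zeta(0)=0$. When $\lambda$ increases, $y$ increases, and so $\zeta$ decreases. Hence $W$ is concave, with $W'(0)=\int R*g=a$. It follows that
\be\label{eq:Zbound}
L\le Z\le bL .
\ee

We now show that $W'(\infty)=0$. Integrating \eqref{eq:z} gives $\int z^2\le aL$, and comparison gives $z\le R*g*y_0$. Fix $t_c>1$. We use the first bound with the Cauchy-Schwarz inequality for $t<t_c$, and the second for $t>t_c$:
\be
W\le\sqrt{at_cL}+L\int_{t_c-1}^\infty R*g+a\int_1^\infty y_0 .
\ee
The last term is bounded uniformly in $\lambda$. Letting $L\to\infty$ and then $t_c\to\infty$ yields $W/L\to0$. By concavity, $W'\to0$. The running exponent
\be
\alpha(L):=v\,\partial_LZ=v\,[1+W'(L)]
\ee
thus decreases from $(1+a)v$ to $v$. Its endpoints are the two bounds of \cite{FGW}.

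\subsection{Distribution of instantaneous velocities}

Because $W'\to0$, a bounded shift of $L$ changes $W$ by $o(1)$. Set $n_\eps:=\eps^v\cA(\ln1/\eps)$. For each $p>0$, Eqs.~\eqref{eq:defW} and \eqref{eq:Wprime} give, as $\eps\to0$,
\be\label{eq:scal}
\overline{e^{-p\du/\eps}}\simeq n_\eps\,p^{-v},\qquad \overline{Ye^{-p\du/\eps}}=o(n_\eps).
\ee
By the continuity theorem for Laplace transforms (Ref.~\cite{Feller}, Chap.~XIII), the law of $\du/\eps$, divided by $n_\eps$, converges to $x^{v-1}\rmd x/\Gamma(v)$. Hence $\Prob(\du\le\eps)\simeq n_\eps/\Gamma(1+v)$, and there is no atom at zero.

To pass to the density, divide the stationary form of \eqref{eq:ito} by $\lambda^2$ and invert the Laplace transform:
\be
\eps P(\eps)=\overline{(v+Y-b\du)\,\mathbf 1(\du\le\eps)} .
\ee
The term containing $Y$ is at most $e\,\overline{Ye^{-\du/\eps}}=o(n_\eps)$. The last term is $\cO(\eps n_\eps)$. Therefore $\eps P(\eps)\simeq n_\eps/\Gamma(v)$, which is Eq.~\eqref{eq:P}.

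\section{The slowly varying factor}\label{sec:W}

For a regular kernel, Eqs.~\eqref{eq:z} and \eqref{eq:Zbound} imply $z'\le g*y-z^2\le bg_0L-z^2$. We will repeatedly use the consequence
\be\label{eq:zbound}
z(t)\le\min\big(bg_0Lt,\sqrt{bg_0L}\,\big).
\ee

\subsection{General kernels}

Almost all the weight of $y_0$ lies near $t=0$, so the source in \eqref{eq:z} is close to $Lg$. We therefore compare $z$ to $\bar z:=\varphi(Lg)$, which solves $\bar z+\bar z^2=Lg$. Our claim is
\be\label{eq:L1}
\int|z-\bar z|=o(J),
\ee
which implies \eqref{eq:J}. Note that $J=o(L)$ by dominated convergence, and that $\liminf J/\sqrt L>0$ by Fatou's lemma.

The proof is a weighted version of the $L^1$ estimates for semilinear equations \cite{BS}. The difference $\Delta:=z-\bar z$ satisfies
\be\label{eq:res}
\cL\Delta+(2y_0+z+\bar z)\Delta=r,\qquad r:=(g*y_0-Lg)-\bar z'-2y_0\bar z+(g*\bar z-a\bar z).
\ee
Multiplying by the sign of $\Delta$ gives $\cL|\Delta|+\Delta^2\le|r|$. We integrate this against $\chi(t):=\min(t/t_c,1)$. After an integration by parts, $|\Delta(t)|$ has the coefficient
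\[
-\chi'(t)+b\chi(t)-\int g(s)\chi(t+s)\,\rmd s .
\]
This equals $1$ for $t>t_c$, and is at least $-a-1/t_c$ otherwise. Hence
\be\label{eq:weighted}
\int|\Delta|+\int\chi\Delta^2\le\Big(b+\frac1{t_c}\Big)\int_0^{t_c}|\Delta|+\int\chi|r| .
\ee
Appendix \ref{app:res} shows that $\int\chi|r|\le4g_0+\delta(t_c)J$, where $\delta(t_c)$ is independent of $L$ and vanishes as $t_c\to\infty$.

Fix $t_c$. By \eqref{eq:zbound} and $\bar z\le\sqrt{g_0L}$, the function $\Delta/\sqrt L$ is bounded. The right side of \eqref{eq:weighted} is thus $o(L)$. The second term on the left then shows that $\Delta/\sqrt L\to0$ in measure on $[0,t_c]$. By boundedness, $\int_0^{t_c}|\Delta|=o(\sqrt L)=o(J)$. Using \eqref{eq:weighted} once more, $\limsup J^{-1}\int|\Delta|\le\delta(t_c)$. Letting $t_c\to\infty$ proves \eqref{eq:L1}.

The two special cases follow by dominated convergence. For \eqref{eq:Jpow}, rescale $t$ by $(AL)^\nu$ and use $\int\varphi(t^{-1/\nu})\,\rmd t=\int_0^\infty(x+x^2)^{-\nu}\rmd x$.

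\subsection{Exponential relaxation}

For $g=(a/\tau)e^{-t/\tau}$ and $G:=g*y$, the instanton equation is the planar system
\be\label{eq:planar}
y'=G-by-y^2,\qquad \tau G'=ay-G .
\ee
Let $\cZ(y,G)$ be the time integral of the first component, starting from the point $(y,G)$. Thus $Z=\cZ(\lambda,0)$.

We look for a function that decreases along the flow at a rate close to $y$. With $k:=\sqrt G$, set
\be
V:=\ln(y+k)+2\tau k+2\kappa\ln k .
\ee
Using $2\tau k'=-k+ay/k$, one finds
\be
V'+y=\Big[\frac{ay}k-\frac{by+k/(2\tau)}{y+k}-\frac\kappa\tau\Big]+\frac{ay}{2\tau k(y+k)}+\frac{\kappa ay}{\tau k^2} .
\ee
The bracket is a Lipschitz function of $y/k$. It vanishes at $y=k$ exactly when $\kappa$ has the value given in \eqref{eq:Aexp}. With this choice, for $k\ge1$,
\be\label{eq:Verr}
|V'+y|\le{\rm const}\times\frac{1+|y-k|}k .
\ee

Let $t_1:=1/L$. Equations \eqref{eq:y0} and \eqref{eq:zbound} give
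\be\label{eq:t1}
y(t_1)\simeq L,\qquad \int_0^{t_1}y=L-\ln\frac Lb+o(1),\qquad k(t_1)=\sqrt{\frac{aL}\tau}+\cO\Big(\frac{\ln L}{\sqrt L}\Big).
\ee
Fix a large $K$, and let $t_K$ be the first time after $t_1$ at which $k=K$. Appendix \ref{app:exp} proves
\be\label{eq:two}
\int_{t_1}^{t_K}\frac{1+|y-k|}k\,\rmd t=\cO\Big(\frac1K\Big)+o(1),\qquad
|y(t_K)-K|\le M+o(1),\qquad
\int_{t_K}^\infty y=\cZ(K,K^2)+\cO\Big(\frac{\ln K}K\Big).
\ee
Here $o(1)$ refers to $L\to\infty$ at fixed $K$. The constant $M$ and those implied by $\cO$ depend only on $a$ and $\tau$.

By \eqref{eq:Verr}, the integral of $y$ from $t_1$ to $t_K$ equals $V(t_1)-V(t_K)$ within these errors. Adding the three time intervals gives
\be
W-2\sqrt{a\tau L}-\kappa\ln\frac{aL}\tau-\ln b=\cZ(K,K^2)-\ln(2K)-2\tau K-2\kappa\ln K+\cO\Big(\frac{\ln K}K\Big)+o(1).
\ee
The left side does not depend on $K$, and the explicit terms on the right do not depend on $L$. Both therefore converge to the same finite limit,
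\be\label{eq:C}
C=\lim_{K\to\infty}\big[\cZ(K,K^2)-\ln(2K)-2\tau K-2\kappa\ln K\big].
\ee
This proves Eq.~\eqref{eq:Aexp}.

For $a=1-1/(2\tau)$, the parabola $G=y^2+2ay$ is invariant under \eqref{eq:planar}. On it $y'=-y/(2\tau)$, so $\cZ=2\tau y$. It crosses $G=K^2$ at $y=K-a+o(1)$. By Eq.~\eqref{eq:dZ}, $\cZ(K,K^2)=2\tau(K-a)+o(1)$ as $K\to\infty$. Here $\kappa=-1/2$, so the logarithms in \eqref{eq:C} cancel and $C=-2a\tau-\ln2$. This cancellation is an independent check on $\kappa$.

\section{The slow- and fast-relaxation limits}\label{sec:cross}

We now reconcile our results with Eq.~\eqref{eq:DLW}. The limit $\du\to0$ commutes with neither $\tau\to\infty$ nor $\tau\to0$. Below we use the fact that when concave functions converge to a differentiable limit, their derivatives converge locally uniformly.

\subsection{Slow relaxation}

Let $\tau\to\infty$ at fixed $\mu:=aL/\tau$. By \eqref{eq:zbound}, $z$ is bounded. Hence $y(1)=\cO(1)$, $\int_0^1y=L+\cO(1)$ and $G(1)=\mu+\cO(1/\tau)$.

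Let $y_*(G)$ be the positive root of $y_*^2+by_*=G$, and set
\be
U(G):=2y_*+(a-1)\ln(1+y_*),\qquad U'(G)=\frac1{1+y_*} .
\ee
This function appears in the distribution of eddy-current pressure in \cite{DLW}. For $\Delta:=y-y_*(G)$, Eq.~\eqref{eq:planar} gives
\be
\tau\partial_tU=-y+\Big(1+\frac a{1+y_*}\Big)\Delta,\qquad \Delta'=-(b+y+y_*)\Delta-\frac{G'}{b+2y_*} .
\ee
Since $\int|G'|\le2aZ/\tau=\cO(1)$, the second equation implies $\int_1^\infty|\Delta|=\cO(1)$. Integrating the first, we obtain
\be\label{eq:slow}
W=\tau U(\mu)+\cO(1),\qquad \alpha\to v\Big[1+\frac a{1+y_*(\mu)}\Big].
\ee
The exponent $(1+a)v$ is the limit $\mu\to0$. It applies in the window $L\ll\tau/a$, which is exponentially wide in $\lambda$.

\subsection{Fast relaxation}

Let $\tau\to0$ at fixed $\beta:=a\tau L$. Define $\Psi$ by $\exp\int_0^{\tau s}y=\lambda\tau\Psi(s)$. Then
\be
\Psi''+b\tau\Psi'=\tau^2G\,\Psi,\qquad \Psi(0)=\frac1{\lambda\tau}\to0,\qquad\Psi'(0)=1 .
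\ee
By \eqref{eq:y0} and \eqref{eq:zbound}, $a\tau\int_0^{\tau s}y\to\beta$ for every $s>0$. Thus $\tau^2G\to\beta e^{-s}$, while $\tau^2G\le b\beta$. The limiting equation $\Psi''=\beta e^{-s}\Psi$ has the further solution $I_0(2\sqrt\beta\,e^{-s/2})$, where $I_n$ denotes a modified Bessel function. Constancy of the Wronskian gives $\Psi'(\infty)=I_0(2\sqrt\beta)$.

For later times we use $Q:=y+\tau G$, which obeys $Q'=-y-y^2$. Therefore
\[
0\le y+\partial_t\ln(1+Q)=\frac{\tau Gy}{1+Q}\le\tau G .
\]
Integrating from any starting point, with $\int G=\tau G+a\cZ$ evaluated at that point, gives $0\le\cZ-\ln(1+Q)\le\tau^2G+a\tau\cZ$. We apply this at time $\tau s$, where $\tau Q\to\Psi'/\Psi+\beta e^{-s}$:
\be
Z=\ln\lambda+\ln\big[\Psi'(s)+\beta e^{-s}\Psi(s)\big]+\cO(e^{-s})+o(1).
\ee
Letting $s\to\infty$ yields
\be
W\to\ln b+\ln I_0(2\sqrt\beta),\qquad
\alpha-v\simeq va\tau\,\frac{I_1(2\sqrt\beta)}{\sqrt\beta\,I_0(2\sqrt\beta)} .
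\ee
The exponent $(1+a\tau)v$ is the limit $\beta\to0$.

\section{Sub-avalanche statistics}\label{sec:sub}

In this section $f$ is convex. Let $T_+$ and $S_+$ be the time and the distance from a given instant $t$ to the next zero of the velocity. We extract the sub-avalanche statistics from these two quantities, as DLW did for $a=0$.

\subsection{Comparison with the standard ABBM model}\label{sec:comp}

Let $X^{(c)}$ solve $\rmd X=(c-bX)\rmd t+\sqrt{2X}\,\rmd B$, starting from $\du_t$ at time $t$, with the same noise as in \eqref{eq:sde}. Solutions with square-root noise are ordered as long as their drifts are ordered (Ref.~\cite{RY}, Chap.~IX). Since $Y\ge0$, we have $\du\ge X^{(v)}$.

For a bound in the other direction, note that a non-increasing $g$ implies
\be
Y_{t+s}\le Y_t+a\max_{[t,t+s]}\du .
\ee
If $Y_t\le\delta$, then $\du\le X^{(v+2\delta)}$ until $\du$ reaches $\delta/a$. For $v+2\delta<1$, the probability that $X^{(v+2\delta)}$ reaches $\delta/a$ before zero vanishes as $\du_t\to0$. Outside this event, $T_+$ and $S_+$ lie between their values for $X^{(v)}$ and for $X^{(v+2\delta)}$.

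Let $\gamma_s$ be a random variable with density $x^{s-1}e^{-x}/\Gamma(s)$. For $0\le c<1$, the survival probability given in \cite{DLW}, rescaled by $b$, reads
\be\label{eq:Tc}
\Prob\big(T_+^{(c)}\le T\big)=\Prob\Big(\gamma_{1-c}\ge\frac{b\du_t}{e^{bT}-1}\Big).
\ee

For sizes we use the position as a clock: $\rmd X=(c/X-b)\rmd u+\sqrt2\,\rmd B_u$. For $b=0$, $X/\sqrt2$ is a Bessel process of dimension $1+c$. Started from $X=x$, it reaches zero at $u=x^2/(4\gamma_{(1-c)/2})$ in law \cite{GJY}. Rescaling $X$ by $\eps$ and $u$ by $\eps^2$ replaces $b$ by $b\eps$, whose effect vanishes by Girsanov's formula. Thus, for $\du_t=\eps x$,
\be\label{eq:Sc}
\Prob\big(S_+^{(c)}\le\eps^2s\big)\to\Prob\big(x^2\le4s\gamma_{(1-c)/2}\big).
\ee
The convergence is locally uniform in $x$, by monotonicity. Dropping the drift $c/X$ bounds the left side by $\exp[-(x-b\eps s)^2/(4s)]$ for $x>b\eps s$.

\subsection{Durations and the critical velocity}

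Let $0<v<1$, and average the bounds above over the stationary state. By \eqref{eq:scal}, the law of $x=\du/\eps$, multiplied by $e^{-px}/n_\eps$, converges weakly as a finite measure for each $p>0$. The part with $Y>\delta$ has vanishing mass. At $T=\eps s$, the right side of \eqref{eq:Tc} converges and decays exponentially in $x$, so we may pass to the limit in both bounds. They coincide as $\delta\to0$, and
\be\label{eq:Tplus}
\frac{\Prob(T_+\le\eps s)}{n_\eps}\to\int_0^\infty\frac{x^{v-1}\rmd x}{\Gamma(v)}\,\Prob(x\le s\gamma_{1-v})=\frac{s^v}{\Gamma(1+v)\Gamma(1-v)} .
\ee

A sub-avalanche of duration $T_i$ spends a time $\min(T_i,T)$ with $T_+\le T$. Hence
\be
\Prob(T_+\le T)=\int_0^TN_{\rm dur}(T')\,\rmd T' .
\ee
This is concave in $T$, so \eqref{eq:Tplus} may be differentiated at $s=1$. The result is Eq.~\eqref{eq:NT}.

In particular, zeros have positive probability for all $v<1$. The stationary state is mixing (appendix \ref{app:mix}), so they recur almost surely. For $v\ge1$, the velocity is almost surely positive at any given time, and $X^{(v)}$ never reaches zero. Since $\du\ge X^{(v)}$, there are no zeros. This proves Eq.~\eqref{eq:vc}.

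The velocity $1/b$ in \eqref{eq:DLW} keeps a meaning for large $\tau$: above it, zeros are exponentially rare. To show this, set $\lambda=b/(e^{bT}-1)$. Equation \eqref{eq:Tc} and $\Prob(\gamma_{1-v}\ge x)\le e^{-x}$ give $\Prob(T_+\le T)\le e^{-vZ}$. Since $1/T\le\lambda+b=be^L$, covering a unit interval by intervals of length $T$ yields
\be
\Prob\big(\du\text{ vanishes in }[0,1]\big)\le2b\,e^{(1-v)L-vW(L)} .
\ee
For $1/b<v<1$ we insert \eqref{eq:slow}. The best choice is $y_*=(bv-1)/(1-v)$. The bound becomes $\cO(e^{-\tau\Sigma})$, with
\be
\Sigma=\frac{(2v-1)(bv-1)}{1-v}+v(a-1)\ln\frac{av}{1-v}>0 .
\ee

\subsection{Sizes}

We treat both protocols together. For stationary driving, let $\langle\cdot\rangle$ be the disorder average. After a kick, let $\langle\cdot\rangle=\int_{t_0}^\infty\rmd t\,\overline{(\cdot)}$ and $v=0$; the time $t_0$ may depend on $\eps$. A sub-avalanche of size $S_i$ covers a distance $\min(S_i,S)$ with $S_+\le S$. Thus the corresponding count $N$ satisfies
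\be
\big\langle\du\,\mathbf 1(S_+\le S)\big\rangle=\int_0^SN(S')\,\rmd S' .
\ee
A sub-avalanche in progress at $t_0$ is counted here with its remaining size, which changes $N$ by at most one.

Suppose that for some normalization $c_\eps$ and all $p>0$,
\be\label{eq:hyp}
\langle\du\,e^{-p\du/\eps}\rangle\simeq c_\eps\,p^{-1-v},\qquad \langle\du\,Ye^{-p\du/\eps}\rangle=o(c_\eps).
\ee
We repeat the argument leading to \eqref{eq:Tplus}, with the additional weight $\du$ and with \eqref{eq:Sc} in place of \eqref{eq:Tc}. This gives
\be
\frac1{c_\eps}\int_0^{\eps^2s}N(S')\,\rmd S'\to\int_0^\infty\frac{x^v\,\rmd x}{\Gamma(1+v)}\Prob\big(x^2\le4s\gamma_{(1-v)/2}\big)=\frac{(4s)^{(1+v)/2}}{\Gamma(2+v)\Gamma(\frac{1-v}2)} .
\ee
By concavity we may again differentiate at $s=1$:
\be\label{eq:count}
N(\eps^2)\simeq\frac{2^v}{\Gamma(1+v)\Gamma(\frac{1-v}2)}\,\frac{c_\eps}{\eps^2} .
\ee
To check the second condition in \eqref{eq:hyp}, we use the elementary inequality
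\be\label{eq:elem}
\du\,e^{-\lambda\du}\le\frac2\lambda\big(e^{-\lambda\du/2}-e^{-\lambda\du}\big).
\ee
In the stationary state, Eqs.~\eqref{eq:ito}, \eqref{eq:scal} and \eqref{eq:elem} give \eqref{eq:hyp} with $c_\eps=v\eps n_\eps$. This proves Eq.~\eqref{eq:NS}. For $a=0$ one has $\cA=1$, and the amplitudes in \eqref{eq:NT} and \eqref{eq:NS} reduce to those of the standard model in \cite{DLW}.

\subsection{Aftershocks following a kick}

After a kick, $\overline{e^{-\lambda\du_t}}=e^{-w_0y(t)}$. Define
\be
H(L):=\langle1-e^{-\lambda\du}\rangle=\int_{t_0}^\infty\big(1-e^{-w_0y(t)}\big)\rmd t .
\ee
Integrating \eqref{eq:ito} over $t>t_0$ gives
\be\label{eq:Hprime}
H'(L)=(\lambda+b)\langle\du\,e^{-\lambda\du}\rangle=\langle Ye^{-\lambda\du}\rangle+\frac{1-\overline{e^{-\lambda\du_{t_0}}}}\lambda .
\ee
Both terms on the right decrease with $\lambda$, so $H$ is concave.

Let $\ell:=\ln(1/\eps)=\frac12\ln(1/S)$. Suppose that $H'(\ell)\gg\eps$, and that $H'(L)\simeq H'(\ell)$ whenever $L\simeq\ell$. Then \eqref{eq:Hprime} and \eqref{eq:elem} give \eqref{eq:hyp} with $c_\eps=\eps H'(\ell)$. Equation \eqref{eq:count} becomes
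\be\label{eq:NH}
N(S,t_0)\simeq\frac{H'(\ell)}{\sqrt{\pi S}} .
\ee
We now compute $H'$ in the two cases of interest. In each, the result verifies these two conditions.

\subsubsection{Exponential kernel}

Take $t_0=0$, and split the integral for $H$ at $t_1$ and $t_K$. The first part is $o(1)$. On the second, $y\ge k-M$ (appendix \ref{app:exp}), so $e^{-w_0y}\le e^{w_0M}/(w_0k)$. By \eqref{eq:two}, this part equals $t_K-t_1+\cO(1/K)+o(1)$. Moreover $2\tau(\ln k)'=-1+ay/k^2$, and \eqref{eq:t1} and \eqref{eq:two} give
\be
t_K-t_1=\tau\ln\frac{aL}\tau-2\tau\ln K+\cO(1/K)+o(1).
\ee
The solutions starting from $(y(t_K),K^2)$ and $(K,K^2)$ are ordered. By \eqref{eq:two}, the third part therefore differs by $\cO(\ln K/K)$ from a quantity independent of $L$.

Since $K$ is arbitrary, $H(L)-\tau\ln L$ converges. Thus $H(c\ell)-H(\ell)\to\tau\ln c$ for each $c>0$. Concavity in $c$ gives $H'(\ell)\simeq\tau/\ell$, and \eqref{eq:NH} becomes Eq.~\eqref{eq:GR}.

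\subsubsection{Power-law kernel}

Here $t_*=(A\ell)^\nu$ is of the same order as $J(\ell)$. Replacing $y$ by $\bar z$ changes $H$ by at most
\[
\int\min(1,w_0y_0)+w_0\int|z-\bar z|=o(t_*),
\]
where we used \eqref{eq:y0} and \eqref{eq:L1}. For each $c>0$, dominated convergence then gives
\be
\frac{H(c\ell)}{t_*}\to\int_{t_0/t_*}^\infty\Big[1-e^{-w_0\varphi(cx^{-1-\theta})}\Big]\rmd x .
\ee
By concavity we may differentiate with respect to $c$ near $c=1$. With $\varphi'(x)=(1+4x)^{-1/2}$, Eq.~\eqref{eq:NH} becomes Eq.~\eqref{eq:Omori}.

\section{Conclusion and Outlook}

Retardation leaves the asymptotic exponents and the critical velocity of the ABBM model unchanged. Its effect on small velocities, durations and sizes is contained in one function $W$ of the logarithm of the scale. The exponents found earlier for slow and fast relaxation describe intermediate windows, and we have computed how these windows end.

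The approach to the asymptotic exponents is very slow. Equations \eqref{eq:NS} and \eqref{eq:Aexp} suggest an apparent size exponent
\[
\frac32-\frac v2\Big(1+\sqrt{\frac{a\tau}\ell}+\frac\kappa\ell\Big),\qquad \ell=\frac12\ln\frac1S .
\]
For $v=0.3$, $a=2$, $\tau=1$ and $S=10^{-3}$ this is about $1.22$, whereas the limit is $1.35$. DLW compare their simulations for these parameters to an exponent $1.2$. This agreement is only indicative, since $\ell$ is not large.

Several questions remain open. Our counting results concern mean cumulative numbers of small events, and assume a convex kernel. They do not give the cutoff at large sizes, or the correlations between aftershocks. A closed form for $C(a,\tau)$ away from the special line is also missing. On the experimental side, Eqs.~\eqref{eq:P}, \eqref{eq:NT} and \eqref{eq:NS} can be tested against each other without knowing the kernel, since $\cA$ cancels from their ratios at $\du=T=\sqrt S$.

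\appendix

\section{The residual for a regular kernel}\label{app:res}

We bound the four terms of $r$ in \eqref{eq:res}. Both $g$ and $\bar z$ are non-increasing for $t>0$, and are extended by zero to $t<0$.

First, $\int|g(t-s)-g(t)|\,\rmd t=2\int_0^sg\le2g_0s$. With \eqref{eq:y0},
\be
\int|g*y_0-Lg|\le2g_0\int sy_0(s)\,\rmd s\le\frac{\pi^2g_0}{3b}\le4g_0 .
\ee
Second, $\int\chi|\bar z'|=\int\chi'\bar z\le J/t_c$. Third, $\chi y_0\le1/t_c$, so $2\int\chi y_0\bar z\le2J/t_c$. Fourth, since $\chi$ is increasing and subadditive,
\be
\int\chi(t)|\bar z(t-s)-\bar z(t)|\,\rmd t=2\int_0^s\chi\bar z+\int[\chi(t+s)-\chi(t)]\bar z(t)\,\rmd t\le3\chi(s)J .
\ee
Integrating against $g(s)$ bounds the last term of $r$. Altogether $\int\chi|r|\le4g_0+\delta(t_c)J$, with $\delta(t_c)=3/t_c+3\int g\chi$. This tends to zero by dominated convergence.

\section{Estimates for the exponential kernel}\label{app:exp}

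We prove Eq.~\eqref{eq:two}. The difference $\Delta:=y-k$ obeys
\be
\Delta'=-\Big(y+k+b+\frac a{2\tau k}\Big)\Delta+\Big(\frac1{2\tau}-b\Big)k-\frac a{2\tau} .
\ee
For $k\ge1$, the last two terms together are at most $Mk$ in modulus, with $M:=b+b/(2\tau)$. Choose $K>\max(1,1/\tau,4M)$ such that $a(K+M)\le K^2/2$. We work on $[t_1,t_K]$, where $k\ge K$.

Since $\Delta(t_1)>0$, and $\Delta'>0$ whenever $\Delta=-M$, we have $\Delta\ge-M$ throughout. Let $\rho:=\max(\Delta-M,0)$. Where $\rho>0$,
\[
\rho'\le-(y+k)\rho\le-(K+\rho)\rho .
\]
Also $k'\ge-k/(2\tau)$. With \eqref{eq:t1}, for large $L$,
\be
\rho(t_1+s)\le\min\Big(2L,\frac K{e^{Ks}-1}\Big),\qquad k(t_1+s)\ge k(t_1)e^{-s/(2\tau)} .
\ee
Hence $\int_{t_1}^{t_K}\rho/k=\cO(\ln L/\sqrt L)$ at fixed $K$. Furthermore $t_K\to\infty$, so $\rho(t_K)\to0$. This is the second statement in \eqref{eq:two}.

Next, $y\le k+M+\rho$ and the choice of $K$ give
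\be
\Big(\frac1k\Big)'=\frac{1-ay/k^2}{2\tau k}\ge\frac1{4\tau k}-\frac{a\rho}{2\tau k^3} .
\ee
Integrating, $\int_{t_1}^{t_K}\rmd t/k\le4\tau/K+o(1)$. Since $|\Delta|\le M+\rho$, the first statement follows.

Finally, $\cZ(p,G)$ is the integral of the instanton with source $p\delta(t)+Ge^{-t/\tau}$. By \eqref{eq:gen}, $-v\cZ$ is the logarithm of a Laplace transform. Thus $\cZ$ is increasing and concave in $p$. Subadditivity gives $\cZ(p,G)-\cZ(0,G)\le Z(p)$. With \eqref{eq:Zbound},
\be\label{eq:dZ}
0\le\partial_p\cZ(p,G)\le\frac bp\ln\Big(1+\frac pb\Big).
\ee
Applying this between $p=K$ and $p=y(t_K)$ proves the third statement.

\section{Mixing of the stationary state}\label{app:mix}

Take two sources, each a finite positive combination of $\delta$-functions. Let $y_1,y_2$ be their instantons, and $y$ the instanton of their sum. Then $\Delta:=y_1+y_2-y\ge0$ satisfies $\cL\Delta\le2y_1y_2$ and $\Delta(0)=0$. By \eqref{eq:intL},
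\be
0\le\int\Delta\le2\int y_1y_2 .
\ee
The functions $y_i$ are bounded and integrable. The right side therefore vanishes when one source is translated to infinity. By \eqref{eq:gen}, the joint Laplace transform of the two groups of velocities then factorizes. The stationary process is thus mixing, and hence ergodic.

\end{document}
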